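\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\title{A Short Proof of an Upper Bound on the Sizes of Multiset-Union-Free Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\m}{\mathcal}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\maketitle

\begin{abstract}
Two families $\m{F}_1,\m{F}_2$ of subsets of an $n$-element set are multiset-union-free if a member of each can always be recovered from the multiset union of the two. We give a short proof of the Ordentlich--Shayevitz bound on the sizes of such families. The proof couples a random member of $\m{F}_1$, read from left to right, with a random member of $\m{F}_2$, read from right to left. It yields the stronger inequality $|\m{F}_1||\m{F}_2|<2^{1.4724n}$, which also improves a recent result of Yu.
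\end{abstract}

\section{Introduction}\label{sec:intro}

Identify two nonempty families $\m{F}_1,\m{F}_2$ of subsets of $\{1,\ldots,n\}$ with their sets of characteristic vectors $\m{C}_1,\m{C}_2\subseteq\{0,1\}^n$. The families are \emph{multiset-union-free} if the map $(\bx,\by)\mapsto\bx+\by$, with addition over the integers, is injective on $\m{C}_1\times\m{C}_2$. A pair $(R_1,R_2)\in[0,1]^2$ is \emph{admissible} if there is a sequence of such families with $|\m{F}_j|=2^{n(R_j+o(1))}$ for $j=1,2$. The admissible pairs form the zero-error capacity region of the binary adder channel.

Logarithms are to base $2$, except for $\ln$. We write $H$ for entropy, $h$ for the binary entropy function, and $h^{-1}$ for the inverse of $h$ on $[0,\frac12]$. Subadditivity of entropy gives the classical bound $R_1+R_2\le\frac32$ \cite{Lindstrom}. Urbanke and Li \cite{UL} improved it near $R_1=1$, and Ordentlich and Shayevitz \cite{OS} went further. To state the latter result, put $p\star p=2p(1-p)$ and
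\begin{align*}
L(\eta)&=h(\eta)+1-\eta,\\
J(p,\eta)&=\begin{cases}
2h\left(\frac12\left(1-\sqrt{1-2\eta}\right)\right)-\eta, & \eta\ge p\star p,\\[1ex]
2h\left(\frac12\left(1-\frac{1-\eta-p\star p}{\sqrt{1-2(p\star p)}}\right)\right)-\frac12\left(1-\frac{(1-\eta-p\star p)^2}{1-2(p\star p)}\right), & \eta<p\star p,
\end{cases}\\
R_\Sigma(r_0,r_1)&=\max_{h^{-1}(r_1)\le\eta\le\frac12}\min\left\{L(\eta),\,J(h^{-1}(r_1),\eta)+r_0\right\}.
\end{align*}

\begin{theorem}[Ordentlich and Shayevitz \cite{OS}]\label{thm:OS}
If $(R_1,R_2)$ is admissible, then
\[
R_2<\min_{0\le\alpha\le h^{-1}(R_1)}(1-\alpha)\left(R_\Sigma\left(\frac{\alpha}{1-\alpha},\,\Gamma(R_1,\alpha)\right)-\Gamma(R_1,\alpha)\right),
\]
where $\Gamma(R_1,\alpha)=h\left(\frac{h^{-1}(R_1)-\alpha}{1-\alpha}\right)$.
\end{theorem}

At $R_1=1$ this gives $R_2<0.4798$. The proof in \cite{OS} establishes a soft Sauer--Perles--Shelah lemma, uses it to extract a system of pairs of families on fewer coordinates, and bounds the size of that system by extending an optimization argument of Wyner \cite{Wyner}.

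Later, Austrin, Kaski, Koivisto and Nederlof \cite{AKKN} used reverse hypercontractivity to prove $R_2\le0.4228+\sqrt{1-R_1}$. This is much stronger at $R_1=1$, but adds nothing to the classical bound when $R_1\le0.99$. Zhang \cite{Zhang} was the first to lower the constant $\frac32$ itself, to about $1.4884$, by combining a double counting argument with the bound of \cite{OS} on systems. Yu \cite{Yu} iterated Zhang's argument and reached $R_1+R_2<1.48007$. Neither of these two sum bounds implies Theorem~\ref{thm:OS} at $R_1=1$.

We deduce Theorem~\ref{thm:OS} from the following result, whose proof needs no shattering, no systems and no hypercontractivity.

\begin{theorem}\label{thm:sum}
If $(R_1,R_2)$ is admissible, then $R_1+R_2<1.4724$.
\end{theorem}

The deduction amounts to checking that two quadratic polynomials are positive. A wide gap remains between Theorem~\ref{thm:sum} and the best construction, which has $R_1+R_2\approx1.3186$ \cite{Yu}.

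\section{Proof of Theorems \ref{thm:OS} and \ref{thm:sum}}

\subsection{Motivation}

Let $\m{C}_1,\m{C}_2$ be multiset-union-free, and let $(\bX,\bY)$ have \emph{any} distribution $\mu$ on $\m{C}_1\times\m{C}_2$. Write $\eta_i=\Pr(X_i\ne Y_i)$ and $\eta(\mu)=\frac1n\sum_i\eta_i$. The sum $X_i+Y_i$ equals $1$ with probability $\eta_i$ and otherwise takes one of two values, so $H(X_i+Y_i)\le L(\eta_i)$. In the same way, $H(X_i-Y_i)\le L(1-\eta_i)$. The sum $\bX+\bY$ determines $(\bX,\bY)$. So does the difference, because $\bx-\by=\bx'-\by'$ is the same as $\bx+\by'=\bx'+\by$. Subadditivity of entropy and concavity of $L$ now give
\begin{equation}\label{eq:upper}
H(\mu)\le nL(\eta(\mu))\qquad\text{and}\qquad H(\mu)\le nL(1-\eta(\mu)).
\end{equation}
This is the entropy form of van Tilborg's counting bound \cite{Tilborg}.

For the uniform distribution, \eqref{eq:upper} gives the classical bound $L(\frac12)=\frac32$. Since $L'(\frac12)=-1$, we gain if we can move $\eta(\mu)$ away from $\frac12$ at a small cost in entropy. In \cite{UL,AKKN} this is done with isoperimetric inequalities. We instead construct $\mu$ one coordinate at a time, correlating the two bits slightly at each step.

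If both vectors are revealed in the same order, the correlation introduced early makes the conditional biases of later bits dependent, and this may cancel the gain. The remedy is to reveal the two vectors in \emph{opposite} orders. This idea is borrowed from Courtade, Fathi and Mikulincer \cite{CFM}, who used time reversal of Brownian motion to prove the symmetrized Talagrand inequality. Coordinatewise couplings are familiar from the work of Marton \cite{Marton}, and playing the two inequalities in \eqref{eq:upper} against each other corresponds to the complementation step of Zhang \cite{Zhang}.

\subsection{A Coupling Lemma}

Let $P,Q$ be distributions on $\{0,1\}^n$. A \emph{coupling} of $P$ and $Q$ is a distribution of pairs with these marginals. Define
\[
a_i=P(x_i=1\mid x_1,\ldots,x_{i-1}),\qquad b_i=Q(y_i=1\mid y_{i+1},\ldots,y_n),
\]
with the value $0$ when the condition has probability zero. Thus $a_i$ is a function of the coordinates of $\bx$ before $i$, and $b_i$ is a function of the coordinates of $\by$ after $i$. Throughout, $\E$ denotes expectation over \emph{independent} $\bx\sim P$ and $\by\sim Q$. The chain rule reads
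\begin{equation}\label{eq:chain}
H(P)+H(Q)=\sum_{i=1}^n\E\left[h(a_i)+h(b_i)\right].
\end{equation}
The next lemma is proved in Section~\ref{sec:coupling}.

\begin{lemma}\label{lem:coupling}
Let $w=\frac1n\sum_{i=1}^n\E\left[a_i(1-a_i)b_i(1-b_i)\right]$. There are couplings $\mu^+,\mu^-$ of $P$ and $Q$ such that
\[
\frac{H(\mu^+)+H(\mu^-)}{2}\ge H(P)+H(Q)-nw\qquad\text{and}\qquad\eta(\mu^-)-\eta(\mu^+)=4w.
\]
\end{lemma}

\subsection{A Comparison Lemma}

Our estimates of $h$ come from the Taylor series
\begin{equation}\label{eq:series}
D(t):=1-h\left(\frac{1-t}{2}\right)=\frac1{\ln4}\sum_{k\ge1}\frac{t^{2k}}{k(2k-1)},\qquad|t|\le1.
\end{equation}
It shows that $D(t)/t^2$ increases with $|t|$. Since $1/\ln4>0.72$, $D(1)=1$ and $4D(\frac12)=3\log3-4<0.76$, we have
\begin{equation}\label{eq:D}
0.72\,t^2\le D(t)\le t^2\quad(|t|\le1),\qquad D(t)\le0.76\,t^2\quad(|t|\le\tfrac12).
\end{equation}
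We also use an inequality of Tops{\o}e \cite{Topsoe}:\footnote{For completeness, here is a proof. With $\gamma=1/\ln4$, the claim is $D(t)\ge1-(1-t^2)^\gamma$. Write the two sides as $\sum_{k\ge1}c_kt^{2k}$ and $\sum_{k\ge1}d_kt^{2k}$. Both sequences are positive, start at $\gamma$, and sum to $1$. From $k$ to $k+1$, the ratio $c_k/d_k$ is multiplied by $\frac{k(2k-1)}{(2k+1)(k-\gamma)}$, which exceeds $1$ only for $k=1$. So for some $m$ we have $c_k\ge d_k$ when $k\le m$ and $c_k\le d_k$ when $k>m$. Hence $\sum(c_k-d_k)t^{2k}\ge t^{2m}\sum(c_k-d_k)=0$.}
\begin{equation}\label{eq:topsoe}
h(p)^{\ln4}\le4p(1-p),\qquad0\le p\le1.
\end{equation}

The following statement concerns only the explicit functions in Theorem~\ref{thm:OS}. It is verified in Section~\ref{sec:compare}.

\begin{lemma}\label{lem:compare}
Let $0\le R_1\le1$, $0\le\alpha\le h^{-1}(R_1)$ and $\Gamma=\Gamma(R_1,\alpha)$. Then
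\[
(1-\alpha)\left(R_\Sigma\left(\frac{\alpha}{1-\alpha},\,\Gamma\right)-\Gamma\right)\ge1.4724-R_1.
\]
\end{lemma}

\subsection{Putting it Together}

Let $\m{C}_1,\m{C}_2$ be multiset-union-free, and write $|\m{C}_1||\m{C}_2|=2^{n(1+R)}$. We show that $R<e^{-3/4}=0.47236\ldots$ for every $n$. Suppose instead that $R\ge e^{-3/4}$.

Apply Lemma~\ref{lem:coupling} to the uniform distributions $P$ on $\m{C}_1$ and $Q$ on $\m{C}_2$. Both couplings are supported on $\m{C}_1\times\m{C}_2$, so \eqref{eq:upper} and the concavity of $L$ give
\[
1+R-w\le\frac{L(\eta(\mu^-))+L(1-\eta(\mu^+))}{2}\le L\left(\tfrac12+2w\right)=\tfrac32-2w-D(4w).
\]
Setting $v=16w$ and using \eqref{eq:D}, we obtain
\begin{equation}\label{eq:key}
R\le\frac12-\frac{v+0.72\,v^2}{16}.
\end{equation}

To bound $v$ from below, note that $h(a)h(b)\ge h(a)+h(b)-1$, because $h\le1$. By \eqref{eq:topsoe}, Jensen's inequality and \eqref{eq:chain},
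\[
v\ge\frac1n\sum_{i=1}^n\E\left[\big(h(a_i)h(b_i)\big)^{\ln4}\right]\ge\left(\frac1n\sum_{i=1}^n\E\left[h(a_i)h(b_i)\right]\right)^{\ln4}\ge R^{\ln4}.
\]
Thus $v\ge4^{-3/4}=1/\sqrt8>0.3535$, and \eqref{eq:key} gives
\[
R\le\frac12-\frac{0.3535+0.09}{16}<0.4723<e^{-3/4},
\]
a contradiction.

Consequently every admissible pair has $R_1+R_2\le1+e^{-3/4}<1.4724$, which is Theorem~\ref{thm:sum}. Theorem~\ref{thm:OS}, including its strict inequality, follows from $R_2<1.4724-R_1$ and Lemma~\ref{lem:compare}.\qed

\section{Proof of Lemma \ref{lem:coupling}}\label{sec:coupling}

We begin with one coordinate. For $a,b\in[0,1]$, let $\pi$ be the distribution of two independent bits with means $a$ and $b$. Put $\omega=a(1-a)b(1-b)$, so that $\omega=\pi(x,y)\pi(1-x,1-y)$ for all $x,y\in\{0,1\}$. Define the Farlie--Gumbel--Morgenstern perturbations
\[
\pi^\pm_{a,b}(x,y)=\pi(x,y)\pm(-1)^{x+y}\omega=\pi(x,y)\left(1\pm(-1)^{x+y}\pi(1-x,1-y)\right).
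\]
They are nonnegative and have the same marginals as $\pi$, and
\begin{equation}\label{eq:onedist}
\pi^-_{a,b}(x\ne y)-\pi^+_{a,b}(x\ne y)=4\omega.
\end{equation}
Since $2D(t)=(1+t)\log(1+t)+(1-t)\log(1-t)$ and $D(t)\le t^2$,
\begin{align}
\frac{H(\pi^+_{a,b})+H(\pi^-_{a,b})}{2}&=H(\pi)-\sum_{x,y}\pi(x,y)\,D\big(\pi(1-x,1-y)\big)\nonumber\\
&\ge H(\pi)-\omega\sum_{x,y}\pi(1-x,1-y)=h(a)+h(b)-\omega.\label{eq:oneent}
\end{align}

Now define
\begin{equation}\label{eq:mu}
\mu^\pm(\bx,\by)=\prod_{j=1}^n\pi^\pm_{a_j,b_j}(x_j,y_j),
\end{equation}
recalling that $a_j$ depends only on $x_1,\ldots,x_{j-1}$ and $b_j$ only on $y_{j+1},\ldots,y_n$.

The variable $x_n$ occurs only in the $n$th factor, and summing over it turns that factor into $Q(y_n)$. After this, $x_{n-1}$ occurs only in factor $n-1$, and summing over it turns that factor into $Q(y_{n-1}\mid y_n)$. Continuing, summation over $x_n,\ldots,x_{i+1}$ replaces the factors with $j>i$ by $Q(y_{i+1},\ldots,y_n)$. Symmetrically, summation over $y_1,\ldots,y_{i-1}$, in this order, replaces the factors with $j<i$ by $P(x_1,\ldots,x_{i-1})$.

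Running either process through all $n$ factors shows that $\mu^\pm$ has marginals $Q$ and $P$, so it is a coupling. Running both, and stopping on each side of factor $i$, gives
\[
\mu^\pm(x_1,\ldots,x_i,\,y_i,\ldots,y_n)=P(x_1,\ldots,x_{i-1})\,Q(y_{i+1},\ldots,y_n)\,\pi^\pm_{a_i,b_i}(x_i,y_i).
\]
Hence, under either sign, $(a_i,b_i)$ has the same distribution as it has for independent $\bx$ and $\by$. Given $(a_i,b_i)$, the pair $(x_i,y_i)$ has distribution $\pi^\pm_{a_i,b_i}$. Averaging the logarithm of \eqref{eq:mu}, and separately the number of disagreements, we get
\[
H(\mu^\pm)=\sum_{i=1}^n\E\,H(\pi^\pm_{a_i,b_i}),\qquad\eta(\mu^\pm)=\frac1n\sum_{i=1}^n\E\,\pi^\pm_{a_i,b_i}(x\ne y).
\]
The lemma follows from \eqref{eq:onedist}, \eqref{eq:oneent} and \eqref{eq:chain}.\qed

\section{Proof of Lemma \ref{lem:compare}}\label{sec:compare}

Put
\[
r=\frac{\alpha}{1-\alpha},\qquad\sigma=1-2h^{-1}(R_1),\qquad q=\frac{h^{-1}(R_1)-\alpha}{1-\alpha},\qquad s=1-2q.
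\]
Then $q=h^{-1}(\Gamma)$, $\Gamma=1-D(s)$, $R_1=1-D(\sigma)$ and $s=r+\frac{\sigma}{1-\alpha}$. Comparing the series \eqref{eq:series} term by term, and then using \eqref{eq:D},
\[
D(s)\ge D(r)+\frac{D(\sigma)}{1-\alpha}\ge0.72\,r^2+\frac{1-R_1}{1-\alpha}.
\]
As $1-\alpha=\frac1{1+r}$, the left side of the lemma is at least
\[
\frac{R_\Sigma(r,\Gamma)-1+0.72\,r^2}{1+r}+1-R_1.
\]
It therefore suffices to show that
\begin{equation}\label{eq:goal}
R_\Sigma(r,\Gamma)\ge T(r):=1.4724+0.4724\,r-0.72\,r^2.
\end{equation}

Since $R_\Sigma$ is a maximum over $\eta$, one good value of $\eta$ is enough. Take
\[
u=\min\{r,\,0.33\},\qquad t=u+0.16,\qquad\rho=t^2-(t-u)^2=u(u+0.32),
\]
and $\eta=\frac{1-\rho}{2}$. This value lies in $[q,\frac12]$, because $0\le\rho\le0.65\,u\le s$. The function $T$ decreases beyond $0.33$, so $T(r)\le T(u)$. We check that both $L(\eta)$ and $J(q,\eta)+r$ exceed $T(u)$.

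First, by \eqref{eq:D} and $\rho\le0.65\,u$,
\[
L(\eta)=\tfrac32+\tfrac12\rho-D(\rho)\ge\tfrac32+0.16\,u+0.17\,u^2.
\]
Hence $L(\eta)-T(u)\ge0.89\,u^2-0.3124\,u+0.0276$. This is positive, since $0.3124^2<0.098<4\cdot0.89\cdot0.0276$.

Second, as $q\star q=\frac{1-s^2}{2}$, the definition of $J$ reads
\[
J(q,\eta)=\tfrac32+\tfrac12\tau^2-2D(\tau),\qquad\text{where}\quad\tau=\begin{cases}\sqrt\rho,&\rho\le s^2,\\[0.5ex]\frac{s^2+\rho}{2s},&\rho>s^2.\end{cases}
\]
In the first case $\tau\le t$, because $\rho\le t^2$. In the second case $0<u\le s<t$, so $s^2+\rho-2st=(t-s)^2-(t-u)^2\le0$, and again $\tau\le t$. Since $t<\frac12$, \eqref{eq:D} gives $J(q,\eta)\ge\frac32-1.02\,t^2$. Using $r\ge u$,
\[
J(q,\eta)+r-T(u)\ge0.001488+u\,(0.2012-0.3\,u)>0.
\]
This proves \eqref{eq:goal}, and with it the lemma.\qed

\section{Discussion}

The multiset-union-free property entered the argument only through \eqref{eq:upper}. Lemma~\ref{lem:coupling} holds for any two distributions on the cube, and rests on one feature of the product \eqref{eq:mu}: the bits of $\bx$ before position $i$ stay independent of the bits of $\by$ after it. The soft Sauer--Perles--Shelah lemma and the bound on systems from \cite{OS} are bypassed rather than reproved, and they remain of separate interest.

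The same summation argument works with any couplings of two bits in place of $\pi^\pm_{a,b}$. We chose these for the sake of the short estimate \eqref{eq:oneent}, and have not tried to optimize the constant $1.4724$. Very close to $R_1=1$, the bound of \cite{AKKN} is still stronger than Theorem~\ref{thm:sum}. It would be interesting to know whether the two methods can be combined.

\end{document}
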